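\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\Bu}{{\mathcal B}_{\mathsf u}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\hE}{\widehat E}
\newcommand{\hX}{\widehat X}
\newcommand{\hP}{\widehat P}
\newcommand{\oX}{\overline X}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bo}{{\mathbf 0}}

\begin{document}

\title[Discrete branching standard processes]{Discrete branching standard processes: existence, classification and explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J80, 60J40; Secondary 60J35, 60J25}
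\keywords{Discrete branching process, branching kernel, standard process, quasi-left continuity, explosion}

\begin{abstract}
We show that a standard process on a Lusin space, a locally integrable killing rate and an arbitrary branching kernel always generate a branching standard process on the finite configurations. This removes the Feller type, boundedness and moment hypotheses from a theorem of Beznea and Lupa\c scu. More generally, we determine all branching standard processes on this space. For local branching we also give a necessary and sufficient integral test for the absence of explosion under every base motion.
\end{abstract}

\maketitle

\section{Introduction}

Consider particles which move independently in a space $E$, each as a copy of a Markov process $X$, the base process. A particle at $x$ is killed at rate $c(x)$ and is succeeded by a finite configuration with law $B_x$. The population evolves in the space $\hE$ of finite configurations of $E$. Its generating function formally solves
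\[
\frac{d}{dt}h_t=(\mathcal L-c)h_t+cB\widehat{h_t},
\]
where $\mathcal L$ is the generator of $X$ and $\widehat h$ is the product of the values of $h$ over a configuration. The classical theory, for compact or locally compact $E$, is due to N. Ikeda, M. Nagasawa and S. Watanabe \cite{INW}; see also \cite{AsHe83}.

L. Beznea and O. Lupa\c scu \cite[Theorem 4.10]{BeLu16} obtained a branching \emph{standard} process when $E$ is a Lusin space. They take $X$ standard and conservative, $B1=1$, the supremum $\beta_1$ of the mean offspring numbers in $(1,\infty)$, and $c<\beta_1/(\beta_1-1)$. They also need a Feller type condition $(*)$, which asks for a separable lattice of functions preserved by the killed semigroup and by the nonlinear term. In \cite[Remark 4.11]{BeLu16} they raise the problem of carrying the pathwise method of \cite{INW}, which needs no such condition, over to Lusin spaces. The existence theorem was taken up again in \cite{BLV20}, and it is used, with bounded rate and bounded mean, in \cite{BLT24} and \cite{MaTo25}.

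In this paper we remove all these hypotheses, and we replace sufficient conditions by necessary and sufficient ones. The paper is organized as follows.

Section 2 fixes the terminology. In Section 3 we encode the life of one particle, together with its offspring, as a single right process. This allows any Markovian rule of reproduction, whether or not it is given by a rate.

Section 4 contains the two main results. Theorem \ref{thm:class} is a classification: \emph{stopping at the first change of the number of particles is a bijection from the branching standard processes on $\hE$ onto the standard processes on $\hE$ for which every configuration not consisting of exactly one particle is a trap.} Theorem \ref{thm:main} treats the data $(X,c,B)$. For every Borel right process $X$, every sub-Markovian kernel $B$, and every $c$ which is integrable along the paths for small times, there is a branching right process, and we say exactly when it is standard. In particular it is standard whenever $X$ is. The condition on $c$ is necessary.

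Without a moment hypothesis the population may explode, and Section 5 is devoted to this question. For one type of particle the answer is Dynkin's test \cite[Chapter V, Theorem 9.1]{Ha63}, put in series form by Schuh \cite{Sc82} and Doney \cite{Do84}. The spatial problem was studied by Savits \cite{Sa69}, and sufficient conditions of Lyapunov type are given in \cite{BBC25}. Theorem \ref{thm:expl} identifies the rates and local offspring laws for which \emph{no} conservative base process produces an explosion. For bounded $c$ the condition reads
\[
\sum_{n\geqslant1}\frac1{n(1+M(n))}=\infty,\qquad M(n):=\sup_{x\in E}c(x)\int_{\hE}\min(\mu(E),n)\,B_x(d\mu),
\]
and it then excludes explosion for non-local branching too. In \cite{BeLu16} the sequence $M(n)$ is bounded. In Section 6 we take superprocesses and killed processes as base processes. Two technical proofs are placed in the Appendix.

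Several of our ingredients are classical. We construct the process on a marked genealogical tree, as in \cite{Ha63} and \cite{Ne86}. The renewal equation and the role of its minimal solution come from \cite{INW}. That work also describes a branching process on a compact space by its non-branching part and its branching law, under side conditions on the splitting times, and it is the closest predecessor of Theorem \ref{thm:class}. The right process property can also be approached through products and concatenations of right processes (\cite{Sh88}, \cite{We21}); we give a direct proof. The new points are the exact criterion for standardness on Lusin spaces, the classification without side conditions, and the explosion test.

\section{Preliminaries on right processes and stopping times}

Let $S$ be a Lusin topological space, that is, a space homeomorphic to a Borel subset of a compact metric space. We adjoin an isolated point $\Delta$, put $S_\Delta:=S\cup\{\Delta\}$, and extend functions by $0$ at $\Delta$. Let $W(S)$ be the set of right continuous paths in $S_\Delta$ which are absorbed at $\Delta$, with natural filtration $(\cf_t)$, shifts $\theta_t$ and lifetime $\zeta$. A \emph{stopping time} is a map $T:W(S)\to[0,\infty]$ with $[T<t]\in\cf_t$ for all $t$. We write $P(F;\Lambda)$ for the integral of $F$ over $\Lambda$.

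A \emph{Borel right process} is a Borel family $(P^x)_{x\in S}$ of probabilities on $W(S)$, with $P^x(w_0=x)=1$, having the strong Markov property at every stopping time. ``A.s.'' means almost surely for every initial law. The process is \emph{standard} if a.s.\ it has left limits in $S$ on $(0,\zeta)$ and is \emph{quasi-left continuous}: $w_{T_n}\to w_T$ a.s.\ on $[T<\zeta]$ whenever the stopping times $T_n$ increase to $T$. It is \emph{conservative} if $\zeta=\infty$ a.s. A conservative standard process is a Hunt process. Every stopping time of the augmented filtration is a.s.\ equal to one in the above sense, so these are the usual notions; see \cite{Sh88}.

We shall use three known facts.

\smallskip
\noindent(F1) (Galmarino's test.) \emph{If $T$ is a stopping time, $w=w'$ on $[0,t)$ and $T(w)<t$, then $T(w')=T(w)$.} Indeed, $[T<s]\in\sigma(w_u:u<s)$ for every $s$.

\smallskip
\noindent(F2) \emph{The set of paths which lack a left limit at some time in $(0,\zeta)$ is universally measurable.} It is the projection of a product measurable set, since left limits can be tested along the rationals. Hence the existence of left limits may be checked on any realization of a process.

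\smallskip
\noindent(F3) \emph{Under the usual conditions on the filtration, the optional projection of a bounded right continuous process is a.s.\ right continuous} \cite[Theorem VI.47]{DeMe}.

\begin{lemma}\label{lem:strong}
Let $(p_t)$ be sub-Markovian Borel kernels on $S$, and let $\mathcal K$ be a family of bounded continuous functions which separates the finite measures. Suppose that for every $x\in S$ there is a process $Y$ with paths in $W(S)$ and $Y_0=x$, which is Markov with kernels $(p_t)$, such that $s\mapsto p_rf(Y_s)$ is a.s.\ right continuous for all $f\in\mathcal K$ and $r>0$. Then the laws of these processes form a Borel right process.
\end{lemma}

\begin{proof}
Let $T$ be a stopping time, let $\Lambda\in\cf_{T+}$ with $\Lambda\subset[T<\infty]$, and put $T_n:=2^{-n}(\lfloor2^nT\rfloor+1)$. The Markov property gives $P(f(Y_{T_n+r});\Lambda)=P(p_rf(Y_{T_n});\Lambda)$. For $f\in\mathcal K$ we may let $n\to\infty$. Both limits are integrals of $f$ against finite measures, so the identity for $T$ holds for every bounded Borel $f$.
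\end{proof}

\section{Branching kernels and one-particle processes}

Let $E$ be a Lusin topological space. The space $\hE=\bigcup_{m\geqslant0}E^{(m)}$ of finite sums of Dirac measures is the topological sum of the symmetric powers of $E$. Here $E^{(0)}=\{\bo\}$, and we write $|\mu|:=\mu(E)$. With the rule $\Delta+\mu=\Delta$, addition is continuous on $\hE_\Delta$.

Let $\Bu$ be the set of Borel functions $\vf:E\to[0,1]$. For $\vf\in\Bu$ put $\widehat\vf(\sum_i\delta_{x_i}):=\prod_i\vf(x_i)$, $\widehat\vf(\bo):=1$ and $\widehat\vf(\Delta):=0$. Then $\widehat\vf(\mu+\nu)=\widehat\vf(\mu)\widehat\vf(\nu)$ on $\hE_\Delta$. The functions $\widehat\vf$ with $\vf$ continuous are continuous, are stable under products and generate the Borel $\sigma$-algebra of $\hE$. Hence they separate the finite measures.

A sub-Markovian kernel $N$ on $\hE$ is a \emph{branching kernel} if $N_{\mu+\nu}=N_\mu*N_\nu$ for all $\mu,\nu$. A right process on $\hE$ is \emph{branching} if its transition function $(N_t)$ consists of branching kernels. In that case $N_t(\bo,\cdot)$ is idempotent under convolution, so it is $0$ or $\delta_\bo$, and by right continuity $\bo$ is a trap. Thus the branching property means that $N_t\widehat\vf=\widehat{n_t}$, where $n_t(x):=N_t\widehat\vf(\delta_x)$.

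\medskip\noindent\textbf{One-particle processes.}
Let $\hE^\dagger=\{\mu^\dagger:\mu\in\hE\}$ be a copy of $\hE$, put $\Delta^\dagger:=\Delta$, and let $E^\sharp$ be the topological sum of $E$ and $\hE^\dagger$. Define a continuous map $\pi:E^\sharp_\Delta\to\hE_\Delta$ by $\pi(x):=\delta_x$ and $\pi(\mu^\dagger):=\mu$.

A \emph{one-particle process} is a Borel right process $Z=(Z_t,\bP^x)$ on $E^\sharp$ for which all points of $\hE^\dagger$ are traps. Let $\tau$ be its exit time from $E$; note that $\tau>0$ if $Z_0\in E$. Its \emph{offspring} is $O:=\pi(Z_\tau)\in\hE_\Delta$, with $O:=\bo$ if $\tau=\infty$. We take as path space the set $W_o$ of paths in $W(E^\sharp)$ which are constant from $\tau$ on.

We call $Z$ \emph{regular} if a.s.\ $\pi(Z)$ has left limits in $\hE$ on $(0,\zeta)$, and $\pi(Z_{T_n})\to\pi(Z_T)$ a.s.\ on $[T<\zeta]$ for all stopping times $T_n\nearrow T$ on $W_o$. This convergence is automatic outside the event
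\begin{equation}\label{eq:event}
[\,T_n<T\leqslant\tau\text{ for all }n,\ T<\zeta\,].
\end{equation}

Let $\tau_1$ be the exit time from $E^{(1)}$ on $W(\hE)$. Define $\kappa:W(\hE)\to W_o$ by letting $\kappa(w)_t$ be the position of the single particle of $w_t$ for $t<\tau_1$, and $(w_{\tau_1})^\dagger$ for $t\geqslant\tau_1$. This map is adapted, so $T\circ\kappa$ is a stopping time whenever $T$ is.

\medskip\noindent\textbf{The one-particle process of a killing rate and a kernel.}
Let $X=(X_t,P^x)$ be a Borel right process on $E$ and let $c:E\to[0,\infty)$ be Borel. Put $A_t:=\int_0^tc(X_s)\,ds$ and $T_t^cf(x):=P^x(e^{-A_t}f(X_t))$. We assume that
\begin{equation}\label{eq:loc}
P^x(A_t<\infty\text{ for some }t>0)=1\quad\text{for all }x\in E.
\end{equation}
Let $B$ be a sub-Markovian kernel from $E$ to $\hE$, whose missing mass is put at $\Delta$.

If $X$ is not conservative, we must say what happens when a particle reaches its lifetime. We fix $\partial\in\{\Delta,\bo\}$. The choice $\partial=\Delta$ kills the whole population, while $\partial=\bo$ only removes the particle. Let $\iota(X)\in W_o$ be the path equal to $X$ before $\zeta$ and to $\partial^\dagger$ afterwards, and put $\oX:=\pi(\iota(X))$.

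Take an independent exponential variable $\mathbf e$ of mean one and put $\rho:=\inf\{t:A_t\geqslant\mathbf e\}$. Let $Z=\iota(X)$ on $[0,\rho)$. If $\rho<\infty$, let $Z=O^\dagger$ on $[\rho,\infty)$, where $O$ has conditional law $B_{X_\rho}$ given $(X,\mathbf e)$. The next proposition is proved in Appendix (A1).

\begin{proposition}\label{prop:Z}
$(i)$ $Z$ is a one-particle process. Given $X$, the law of $\rho$ on $[0,\infty)$ has density $e^{-A_s}c(X_s)$, and $P^x(\rho>t\mid X)=e^{-A_t}$.

$(ii)$ $Z$ is regular if and only if the following condition holds.
\begin{itemize}
\item[(S)] A.s., $\oX$ has a left limit in $\hE$ at each $t>0$ with $A_t<\infty$ and $\oX_t\ne\Delta$. Moreover, for all stopping times $T_n\nearrow T$ of $X$, we have $\oX_{T_n}\to\oX_T$ a.s.\ on $[T<\infty,\ A_T<\infty,\ \oX_T\neq\Delta]$.
\end{itemize}
\end{proposition}

\section{Discrete branching processes}

Fix an arbitrary one-particle process $Z$. Using a Borel linear order on $E$, choose Borel maps $y_i:\hE_\Delta\to E_\Delta$, $i\geqslant1$, such that $\mu=\sum_{i\leqslant|\mu|}\delta_{y_i(\mu)}$ for $\mu\in\hE$, and $y_i(\mu)=\Delta$ if $i>|\mu|$ or $\mu=\Delta$.

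Let $\mathbb U$ be the set of nonempty finite words of positive integers. The Ionescu Tulcea theorem gives a Borel family $(\hP^\mu)_{\mu\in\hE}$ of laws for paths $(Z^u)_{u\in\mathbb U}$ in $W_o$ with the following properties. The paths $Z^i$ of the one-letter words are independent, with laws $\bP^{y_i(\mu)}$. Given the paths of all words of length at most $n$, the paths $Z^{ui}$ with $u$ of length $n$ are independent, with laws $\bP^{y_i(O^u)}$. Here $\tau^u$ and $O^u$ are the exit time and the offspring of $Z^u$. We discard the null set on which some path does not start at its prescribed point.

A word $u$ is an \emph{individual} if $Z^u_0\in E$. It is born at time $\sigma^u$, where $\sigma^i:=0$ and $\sigma^{ui}:=\sigma^u+\tau^u$, and it is \emph{alive} on $[\sigma^u,\sigma^u+\tau^u)$. A time $t$ is \emph{admissible} if finitely many individuals are born in $[0,t]$ and no individual dying in $[0,t]$ has offspring $\Delta$. We define
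\begin{equation}\label{eq:def}
\hX_t:=\sum_{u\text{ alive at }t}\delta_{Z^u_{t-\sigma^u}}\quad\text{if $t$ is admissible},\qquad\hX_t:=\Delta\quad\text{otherwise}.
\end{equation}

If $t$ is admissible, so are all earlier times, and the finite set of living individuals does not change on some interval $[t,t+\ve)$. Hence the admissible times form an interval $[0,\zeta)$, and $\hX$ has paths in $W(\hE)$. For $0<t<\zeta$ let $J_t$ be the finite set of individuals with $\sigma^u<t\leqslant\sigma^u+\tau^u$. All children born at time $t$ are alive at $t$, so for some $\ve>0$
\begin{equation}\label{eq:left}
\hX_s=\sum_{u\in J_t}\pi(Z^u_{s-\sigma^u}),\qquad t-\ve<s\leqslant t.
\end{equation}

The construction has two immediate consequences.

\smallskip
\noindent(D1) Under $\hP^\mu$, $\hX$ is the sum of independent processes with laws $\hP^{\delta_{y_i(\mu)}}$, $i\leqslant|\mu|$.

\smallskip
\noindent(D2) Under $\hP^{\delta_x}$ write $Z$ for $Z^1$. Then $\hX_t=\pi(Z_t)$ for $t\leqslant\tau$. If $O=\Delta$, then $\hX=\Delta$ from $\tau$ on. Otherwise $\hX_{\tau+t}=\sum_{i\leqslant|O|}\hX^i_t$, where, given $Z$, the subtrees are independent and $\hX^i$ has law $\hP^{\delta_{y_i(O)}}$.

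\smallskip
For $\vf\in\Bu$ put $H_t\vf(x):=\hP^{\delta_x}(\widehat\vf(\hX_t))$. This function is Borel in $(t,x)$, and it is right continuous in $t$ when $\vf$ is continuous. By (D1), the law $\widehat{\mathbf H}_t(\mu,\cdot)$ of $\hX_t$ on $\hE$ is a branching kernel and $\widehat{\mathbf H}_t\widehat\vf=\widehat{H_t\vf}$. By (D2),
\begin{equation}\label{eq:F}
\hP^{\delta_x}(\widehat\vf(\hX_t)\mid Z)=F_t:=\vf(Z_t)1_{[t<\tau]}+\widehat{H_{t-\tau}\vf}(O)1_{[\tau\leqslant t]}.
\end{equation}
Note that $F_{s+r}=F_r\circ\theta_s$ on $[s<\tau]$.

Under $\hP^{\delta_x}$, let $D_n(t)$ be the event that no individual of length greater than $n$ is born in $[0,t]$. Then $D_0(t)=\emptyset$ and, with the notation of (D2),
\begin{equation}\label{eq:D}
D_{n+1}(t)=[t<\tau]\cup\Big([\tau\leqslant t]\cap\bigcap_{i}D^i_n(t-\tau)\Big),
\end{equation}
where $i$ runs over the children of the first individual. The events $D_n(t)$ increase, and their union contains $[t<\zeta]$.

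\begin{proposition}\label{prop:eq}
For $\vf\in\Bu$, the function $H_t\vf(x)$ is the smallest Borel solution with values in $[0,1]$ of
\begin{equation}\label{eq:ren}
h_t(x)=\bP^x(\vf(Z_t);t<\tau)+\bP^x(\widehat{h_{t-\tau}}(O);\tau\leqslant t),\qquad t\geqslant0,\ x\in E.
\end{equation}
If $\hX$ is conservative, it is the only such solution.
\end{proposition}

\begin{proof}
It is a solution by \eqref{eq:F}. Put $h^n_t(x):=\hP^{\delta_x}(\widehat\vf(\hX_t);D_n(t))$ and $d^n_t(x):=1-\hP^{\delta_x}(D_n(t))$. Then $h^0=0$, $h^n\nearrow H\vf$ and $h^n+d^n\leqslant1$. By \eqref{eq:D}, $h^{n+1}$ is the right-hand side of \eqref{eq:ren} evaluated at $h^n$, and
\[
d^{n+1}_t(x)=\bP^x\big(1-\widehat{(1-d^n_{t-\tau})}(O);\ \tau\leqslant t,\ O\neq\Delta\big).
\]
If $a_i,d_i\geqslant0$ and $a_i+d_i\leqslant1$, then $\prod(a_i+d_i)-\prod a_i\leqslant1-\prod(1-d_i)$, because the left side increases with each $a_i$. By induction, every solution $h$ therefore satisfies $h^n\leqslant h\leqslant h^n+d^n$. Finally, $\lim_nd^n_t(x)\leqslant\hP^{\delta_x}(\zeta\leqslant t)$.
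\end{proof}

\begin{proposition}\label{prop:right}
$\hX$ is a branching Borel right process with transition function $(\widehat{\mathbf H}_t)_{t\geqslant0}$.
\end{proposition}

\begin{proof}
The simple Markov property is proved in Appendix (A2). Let $\vf\in\Bu$ be continuous and let $r>0$. The process $s\mapsto F_{s+r}1_{[s<\tau]}$ on $W_o$ is bounded and right continuous. By the strong Markov property of $Z$, its optional projection under any $\bP^\lambda$ is $H_r\vf(Z_s)1_{[s<\tau]}$. By (F3), $s\mapsto H_r\vf(Z_s)$ is a.s.\ right continuous on $[0,\tau)$.

Under $\hP^\mu$, each of the countably many paths $Z^u$ has a law of the form $\bP^\lambda$. So a.s.\ they all have this property. For $s<\zeta$,
\[
\widehat{\mathbf H}_r\widehat\vf(\hX_s)=\prod_{u\text{ alive at }s}H_r\vf(Z^u_{s-\sigma^u}),
\]
and the finite index set is constant on a right neighbourhood of $s$. The left side vanishes for $s\geqslant\zeta$. Hence it is a.s.\ right continuous in $s$, and Lemma \ref{lem:strong} applies.
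\end{proof}

\begin{proposition}\label{prop:std}
$\hX$ is standard if and only if $Z$ is regular.
\end{proposition}

\begin{proof}
Suppose that $Z$ is regular. If $t<\zeta$ and $u\in J_t$, then $Z^u_{t-\sigma^u}\ne\Delta$. So \eqref{eq:left} and the continuity of addition show that $\hX$ has left limits on $(0,\zeta)$.

Let $T_n\nearrow T$ be stopping times on $W(\hE)$, evaluated at $\hX$. By \eqref{eq:left} it suffices to prove, for each fixed word $u$, that
\begin{equation}\label{eq:one}
\pi(Z^u_{T_n-\sigma^u})\longrightarrow\pi(Z^u_{T-\sigma^u})\quad\text{a.s. on }\Lambda_u:=[T_n<T\text{ for all }n,\ T<\zeta,\ u\in J_T].
\end{equation}
Let $\mathcal G$ be generated by the paths of the words which are neither $u$ nor descendants of $u$. The variables $x:=Z^u_0$ and $\sigma:=\sigma^u$ are $\mathcal G$-measurable, and given $\mathcal G$ the path $Z^u$ has law $\bP^x$. We work on $[x\in E]$. Let $\eta\in W(\hE)$ be the $\mathcal G$-measurable path obtained by applying \eqref{eq:def}, including the definition of admissibility, to these words only. For $w\in W_o$ define $\Gamma w\in W(\hE)$ by
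\[
(\Gamma w)_s:=\eta_s\quad(s<\sigma),\qquad(\Gamma w)_s:=\eta_s+\pi(w_{s-\sigma})\quad(s\geqslant\sigma).
\]
No descendant of $u$ is born before $\sigma+\tau^u$, so $\hX=\Gamma Z^u$ on $[0,\sigma+\tau^u)$.

For fixed $(\eta,\sigma)$, the maps $S_n(w):=(T_n(\Gamma w)-\sigma)^+$ are stopping times on $W_o$, since $[S_n<s]=[T_n\circ\Gamma<\sigma+s]\in\cf_s$ for $s>0$. They increase to a limit $S$, and they are jointly measurable in $(\eta,\sigma,w)$. The regularity of $Z$ and Fubini's theorem give
\[
\pi(Z^u_{S_n})\longrightarrow\pi(Z^u_S)\quad\text{a.s. on }[S<\infty,\ Z^u_S\neq\Delta],
\]
where $S_n$ and $S$ are evaluated at $Z^u$. On $\Lambda_u$ we have $T_n(\hX)<\sigma+\tau^u$, so $T_n(\Gamma Z^u)=T_n(\hX)$ by (F1). Thus $S_n=T_n-\sigma$ for large $n$, $S=T-\sigma$, and $Z^u_S\ne\Delta$. This proves \eqref{eq:one}.

Conversely, let $\hX$ be standard and start it from $\delta_x$. Since $\hX=\pi(Z)$ up to and including time $\tau$, the process $\pi(Z)$ has the required left limits. Let $T_n\nearrow T$ be stopping times on $W_o$. We have $\kappa(\hX)=Z$ on $[0,\tau)$, so on the event \eqref{eq:event} (F1) gives $T_n(Z)=T_n\circ\kappa(\hX)$. The quasi-left continuity of $\hX$ along the stopping times $T_n\circ\kappa$ gives $\pi(Z_{T_n})\to\pi(Z_T)$ a.s.\ on that event.
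\end{proof}

We can now show that the construction yields every branching standard process.

\begin{theorem}\label{thm:class}
Let $E$ be a Lusin topological space. Stopping at the first exit time from $E^{(1)}$ is a bijection from the branching standard processes on $\hE$ onto the standard processes on $\hE$ for which all points of $\hE\setminus E^{(1)}$ are traps. Its inverse is given by \eqref{eq:def}.
\end{theorem}

\begin{proof}
Let $Y=(Y_t,\bQ^\mu)$ be any standard process on $\hE$, and let $\bP^x$ be the law of $Z:=\kappa(Y)$ under $\bQ^{\delta_x}$. We have $\theta_t\circ\kappa=\kappa\circ\theta_t$ on $[t<\tau_1]$. So the strong Markov property of $Y$ at the times $T\circ\kappa$ shows that $Z$ is a one-particle process. Since $\pi(Z_t)=Y_{t\wedge\tau_1}$, it is regular, and the stopped process is standard. Moreover, the offspring of $Z$ never lies in $E^{(1)}$.

Let $\hX$ be built from $Z$. By Propositions \ref{prop:right} and \ref{prop:std} it is a branching standard process. By (D2), $\hX$ and $Y$ have the same law when stopped at $\tau_1$. This proves surjectivity. For injectivity we assume that $Y$ is branching, with transition function $(N_t)$, and we show that $N_t=\widehat{\mathbf H}_t$.

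Fix $\vf\in\Bu$ and put $n_t(x):=N_t\widehat\vf(\delta_x)$. By the strong Markov property at $\tau_1$, $n$ solves \eqref{eq:ren}. Hence $n_t\geqslant H_t\vf$.

For the reverse inequality, let $j_t$ be the number of jumps of $s\mapsto|Y_s|$ in $(0,t]$. It is a.s.\ finite on $[t<\zeta]$, because $Y$ has left limits and $|\cdot|$ is continuous with integer values. Put $a^m_t(\mu):=\bQ^\mu(\widehat\vf(Y_t);j_t<m)$, so that $a^m_t(\delta_x)\nearrow n_t(x)$. We claim that
\begin{equation}\label{eq:sub}
a^m_t(\mu)\leqslant\prod_{i\leqslant|\mu|}a^m_t(\delta_{y_i(\mu)}).
\end{equation}
By iterating the branching property, $\bQ^\mu(\prod_k\widehat{\vf_k}(Y_{t_k}))$ is a multiplicative function of $\mu$. Therefore $\bQ^\mu$ is the law of a sum of independent processes $Y^i$ with laws $\bQ^{\delta_{y_i(\mu)}}$. By quasi-left continuity along constant times, $|Y^i|$ a.s.\ does not jump at a given time before its lifetime. Each $|Y^i|$ has countably many such jumps, so by independence no two of them jump at the same time. Thus jumps cannot cancel, and the sum has at least as many jumps as each $Y^i$. This proves \eqref{eq:sub}.

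On $[\tau_1\leqslant t<\zeta]$ we have $j_t=1+j_{t-\tau_1}\circ\theta_{\tau_1}$. Hence, with $a^m_t(\Delta)=0$,
\[
a^{m+1}_t(\delta_x)=\bP^x(\vf(Z_t);t<\tau)+\bP^x(a^m_{t-\tau}(O);\tau\leqslant t).
\]
Starting from $a^0=0$ and using \eqref{eq:sub}, we get $a^m_t(\delta_x)\leqslant H_t\vf(x)$ for all $m$. So $n_t=H_t\vf$ for all $\vf\in\Bu$, and the two branching transition functions coincide.
\end{proof}

\begin{remark}
Injectivity fails for right processes which merely have left limits. Let $E=\{a,b\}\times[0,1]$, where the second coordinate is a clock which runs at unit speed and stops at $1$. Each time its clock reaches one of the values $1-2^{-k}$, $k\geqslant1$, a particle of type $a$ splits into one particle of each type with the same clock, and a particle of type $b$ is removed. After the first split, the progeny of $(a,s)$, $s<1$, is always $\delta_{(a,u)}+\delta_{(b,u)}$, where $u$ is the current clock. Keeping this formula at $u=1$ gives a conservative deterministic branching right process with left limits. The process \eqref{eq:def} has the same stopped process, but it is killed at time $1-s$.
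\end{remark}

We come to the extension of \cite[Theorem 4.10]{BeLu16}. Put $k_t:=0$ if $\partial=\Delta$, and $k_t(x):=P^x(e^{-A_\zeta};\zeta\leqslant t)$ if $\partial=\bo$. For conservative $X$ we have $k_t=0$ in both cases.

\begin{theorem}\label{thm:main}
Let $X$ be a Borel right process on a Lusin topological space $E$, let $c\geqslant0$ be a finite Borel function satisfying \eqref{eq:loc}, and let $B$ be a sub-Markovian kernel from $E$ to $\hE$.

$(i)$ For every $\vf\in\Bu$ the equation
\begin{equation}\label{eq:main}
h_t=T^c_t\vf+\int_0^tT^c_{t-u}(cB\widehat{h_u})\,du+k_t,\qquad t\geqslant0,
\end{equation}
has a smallest Borel solution $H_t\vf$ with values in $[0,1]$. There is a branching Borel right process $\hX$ on $\hE$ whose transition function satisfies $\widehat{\mathbf H}_t\widehat\vf=\widehat{H_t\vf}$. If $\hX$ is conservative, the solution is unique.

$(ii)$ $\hX$ is standard if and only if condition {\rm(S)} holds.

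$(iii)$ Suppose that $X$ is conservative or that $\partial=\Delta$. If $X$ is standard, then $\hX$ is standard. The converse holds if a.s.\ $A_t<\infty$ for all $t<\zeta$, in particular if $c$ is bounded.
\end{theorem}

\begin{proof}
For the one-particle process of Proposition \ref{prop:Z} we have $\tau=\rho\wedge\zeta$, and \eqref{eq:ren} becomes \eqref{eq:main}. So $(i)$ follows from Propositions \ref{prop:eq} and \ref{prop:right}, and $(ii)$ from Propositions \ref{prop:Z} and \ref{prop:std}. In the situation of $(iii)$, $\oX_t\neq\Delta$ means $t<\zeta$. Then (S) is the standardness of $X$, restricted to the times at which $A$ is finite.
\end{proof}

\begin{remark}
$(i)$ Condition \eqref{eq:loc} is necessary. If it fails at $x$, then by the zero--one law $A_t=\infty$ for all $t>0$, $P^x$-a.s. The right-hand side of \eqref{eq:main} then vanishes at $x$ for $t>0$, which is impossible for $\vf=1$ and a right continuous process started at $\delta_x$.

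$(ii)$ With $k_t=0$, \eqref{eq:main} is equation (4.4) of \cite{BeLu16}. Under the hypotheses made there, $\hX$ is conservative by Theorem \ref{thm:expl} below. So the solution is unique and $\hX$ is the process of that paper.
\end{remark}

\section{Explosion}

In this section $X$ is conservative and $B1=1$. Let $q_k(x):=B_x(E^{(k)})$, $k\geqslant0$, be the law of the number of children. The \emph{local} kernel with these offspring numbers is given by $B\widehat\vf=\sum_kq_k\vf^k$. For $0<\ve\leqslant1$ put
\begin{gather*}
g(x,\ve):=1-\sum_{k\geqslant0}q_k(x)(1-\ve)^k,\qquad\gamma(x,\ve):=c(x)\Big(\frac{g(x,\ve)}\ve-1\Big),\\
\gamma(\ve):=\max\big(1,\ \sup_{x\in E}\gamma(x,\ve)\big),
\end{gather*}
and $g(x,0):=0$. Since $g(x,\ve)/\ve=\sum_kq_k(x)\sum_{j<k}(1-\ve)^j$, the functions $\gamma(x,\cdot)$ and $\gamma$ are nonincreasing and convex.

For a probability $\nu$ on $E$, let $X^\nu$ be the Hunt process which jumps, at the times of a Poisson process of rate one, to independent points with law $\nu$. For this process $A_t<\infty$ for all $t$.

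\begin{theorem}\label{thm:expl}
Let $c$ and $(q_k)_{k\geqslant0}$ be nonnegative finite Borel functions with $\sum_kq_k=1$. The following assertions are equivalent.

$(a)$ $\displaystyle\int_0^1\frac{d\ve}{\ve\gamma(\ve)}=\infty$.

$(b)$ For the local kernel, $\hX$ is conservative whenever $X$ is a conservative Borel right process with $A_t<\infty$ a.s.\ for all $t$.

$(c)$ For the local kernel, $\hX$ is conservative for every base process $X^\nu$.

\noindent If $c$ is bounded, they are also equivalent to each of the following.

$(d)$ $\hX$ is conservative for every conservative Borel right process $X$ and every kernel $B$ with offspring numbers $(q_k)$.

$(e)$ $\sum_{n\geqslant1}\frac1{n(1+M(n))}=\infty$, where $M(n):=\sup_xc(x)\sum_k\min(k,n)q_k(x)$.
\end{theorem}

\begin{proof}
Clearly $(b)$ and $(d)$ each imply $(c)$. For $\delta\in[0,1)$ put $v^\delta_t:=1-H_t(1-\delta)$. By \eqref{eq:main} and Proposition \ref{prop:Z} $(i)$,
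\begin{equation}\label{eq:v}
v^\delta_t(x)=P^x\Big(\delta e^{-A_t}+\int_0^te^{-A_s}\big(1-B\widehat{(1-v^\delta_{t-s})}\big)(X_s)\,dA_s\Big).
\end{equation}
For the local kernel the last integrand is $e^{-A_s}g(X_s,v^\delta_{t-s}(X_s))$. As $\delta\searrow0$, $v^\delta_t(x)$ decreases to $v_t(x):=v^0_t(x)=\hP^{\delta_x}(\zeta\leqslant t)$. By (D1), $\hX$ is conservative if and only if $v=0$.

\smallskip
$(a)\Rightarrow(b)$. By $(a)$ and monotonicity $\gamma$ is finite, so by convexity it is continuous on $(0,1)$. Fix $x\in E$, $t>0$ and $b\in(0,1)$. Let $w$ solve $w'=-w\gamma(w)$ with $w(0)=b$. By $(a)$, $w$ is strictly positive on $[0,t]$. For $s\leqslant t$ put $Y_s:=v_{t-s}(X_s)$ and
\[
N_s:=e^{-A_s}Y_s+\int_0^se^{-A_u}g(X_u,Y_u)\,dA_u.
\]
By \eqref{eq:v} and the strong Markov property, $N$ is the optional projection under $P^x$ of the constant process $N_t$. So it is a bounded right continuous martingale. As $A$ is finite and continuous, $Y$ is a right continuous semimartingale with
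\[
dY_s=e^{A_s}dN_s-c(X_s)\big(g(X_s,Y_s)-Y_s\big)ds.
\]
Let $T:=\inf\{s:Y_s\leqslant w(s)\}$. Since $Y_t=0$, we have $T\leqslant t$ and $Y_T\leqslant w(T)$. For $s<T$ we have $Y_s>w(s)$, hence $\gamma(X_s,Y_s)\leqslant\gamma(w(s))$. On $[0,T]$,
\[
d\Big(\frac{Y_s}{w(s)}\Big)=\frac{e^{A_s}}{w(s)}\,dN_s+\frac{Y_s}{w(s)}\big(\gamma(w(s))-\gamma(X_s,Y_s)\big)ds.
\]
Thus $Y/w$ stopped at $T$ is a bounded local submartingale, hence a submartingale. It follows that $v_t(x)/b\leqslant P^x(Y_T/w(T))\leqslant1$. Letting $b\to0$ gives $v_t(x)=0$.

\smallskip
$(c)\Rightarrow(a)$. Suppose that the integral converges, and put $\ve_k:=\exp(-2^k)$. The integral over $[\ve_k,\ve_{k-1}]$ is at least $2^{k-1}/\gamma(\ve_k)$, so $\sum_k2^k/\gamma(\ve_k)<\infty$. Choose $k_0\geqslant1$ such that $\gamma(\ve_k)\geqslant4$ for $k\geqslant k_0$. For these $k$ put $a_k:=\min(\gamma(\ve_k)/4,\,4^k)$. Then $\sum_k2^k/a_k<\infty$ and $1<1+a_k<\gamma(\ve_k)$. So there are points $x_k\in E$ with $\gamma(x_k,\ve_k)\geqslant1+a_k$. Take a probability $\nu$ with $\nu(\{x_k\})\geqslant2^{-k}$ for all $k\geqslant k_0$, and let $X=X^\nu$.

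Fix $\delta\in(0,1)$. Conditioning in \eqref{eq:v} on the first Poisson time gives
\[
v^\delta_t(x)=\delta e^{-(1+c(x))t}+\int_0^te^{-(1+c(x))(t-s)}\big(\nu(v^\delta_s)+c(x)g(x,v^\delta_s(x))\big)ds.
\]
Hence $t\mapsto v^\delta_t(x)$ is strictly positive and continuous, and therefore of class $C^1$. The functions $z_k(t):=v^\delta_t(x_k)$ satisfy $z_k'=\nu(v^\delta_t)-z_k+z_k\gamma(x_k,z_k)$. Consequently
\begin{equation}\label{eq:cascade}
z_k'\geqslant a_kz_k+2^{-k-1}z_{k+1}>0\quad\text{whenever }z_k\leqslant\ve_k.
\end{equation}
In particular, once $z_k\geqslant\ve_k$ this remains true. Define $t_k$ by
\[
e^{a_kt_k}=1+2^{k+1}a_k\,\ve_k/\ve_{k+1}.
\]
The right side is at most $2^{3k+2}\exp(2^k)$. So $t_k\leqslant3\cdot2^k/a_k$, and $t^*:=\sum_{k\geqslant k_0}t_k$ is finite and independent of $\delta$.

Suppose that $z_{k+1}\geqslant\ve_{k+1}$ from time $s$ on. If $z_k<\ve_k$ held throughout $[s,s+t_k]$, then \eqref{eq:cascade} would give
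\[
z_k(s+t_k)\geqslant2^{-k-1}\ve_{k+1}\,\frac{e^{a_kt_k}-1}{a_k}=\ve_k,
\]
a contradiction. So $z_k\geqslant\ve_k$ from time $s+t_k$ on. For large $K$ we have $z_K(0)=\delta\geqslant\ve_K$, and downward induction gives $z_{k_0}(t^*)\geqslant\ve_{k_0}$. Letting $\delta\to0$ we obtain $v_{t^*}(x_{k_0})\geqslant\ve_{k_0}>0$, so $(c)$ fails.

\smallskip
Now let $c$ be bounded. Put $\Psi(\ve):=\sup_xc(x)g(x,\ve)$ and $C:=2+\|c\|_\infty$. Then $\Psi$ is bounded and nondecreasing, and
\begin{equation}\label{eq:psi}
\gamma(\ve)\leqslant1+\Psi(\ve)/\ve\leqslant C\gamma(\ve).
\end{equation}

$(a)\Rightarrow(d)$. The function $m(t):=\sup_xv_t(x)$ is nondecreasing, and \eqref{eq:v} gives $m(t)\leqslant\int_0^t\Psi(m(s))\,ds$. We use Osgood's argument. For $b\in(0,1)$ put $L(t):=b+\int_0^t\Psi(m(s))\,ds\geqslant m(t)$. As long as $L\leqslant1$, we have $L'\leqslant\Psi(L)\leqslant CL\gamma(L)$ almost everywhere. Hence $\int_b^{m(t)}\frac{d\ve}{\ve\gamma(\ve)}\leqslant Ct$ whenever $b<m(t)$. By $(a)$ this forces $m(t)=0$.

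$(a)\Leftrightarrow(e)$. We have $(1-e^{-1})\min(k\ve,1)\leqslant1-(1-\ve)^k\leqslant\min(k\ve,1)$. So $n\Psi(1/n)$ lies between $(1-e^{-1})M(n)$ and $M(n)$. By \eqref{eq:psi}, $\gamma(1/n)$ is comparable to $1+M(n)$. Since $\gamma$ is monotone, the integral and the series diverge together.
\end{proof}

\begin{remark}
$(i)$ Let $E=\{8,9,\dots\}$, $c=1$ and $1\leqslant\alpha\leqslant2$. Suppose that a particle at $x$ has $x$ children with probability $(\ln x)^\alpha/x$, and one child otherwise. Then $(\ln n)^\alpha\leqslant M(n)\leqslant1+(\ln n)^\alpha$ for $n\geqslant8$. For $\alpha>1$ some $X^\nu$ produces an explosion, although the offspring at each site is bounded. For $\alpha=1$ no conservative base process does. This cannot be seen by stochastic domination: a law dominating all the offspring laws has truncated means of order at least $(\ln n)^2$, so its one-type process explodes.

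$(ii)$ For unbounded $c$, assertion $(a)$ does not imply $(d)$. On $E=\{1,2,\dots\}$ let $X$ be constant, and let a particle at $x$ be replaced at rate $x^2$ by one particle at $x+1$. Then $\gamma=1$, but $\zeta<\infty$ a.s.
\end{remark}

\section{Application: superprocesses and killed processes as base processes}

Let $Y$ be a conservative Hunt process on a Lusin space $F$, with Borel transition function. Consider a branching mechanism
\[
\Phi(x,\lambda)=-b(x)\lambda-a(x)\lambda^2+\int_0^\infty(1-e^{-\lambda s}-\lambda s)\,N(x,ds),
\]
where $a\geqslant0$, $b$ and $\int(s\wedge s^2)N(\cdot,ds)$ are bounded Borel functions. The $(Y,\Phi)$-superprocess is a conservative Hunt process, with Borel transition function, on the Lusin space $M(F)$ of finite measures on $F$; see \cite{Fi88} and \cite[Chapter 5]{Li11}. Theorems \ref{thm:main} and \ref{thm:expl} apply to it directly.

\begin{corollary}
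Let $c\geqslant0$ be a Borel function on $M(F)$ which is bounded on sets of bounded total mass, and let $B$ be any sub-Markovian kernel from $M(F)$ to $\widehat{M(F)}$. Then there is a branching standard process on $\widehat{M(F)}$ associated with $c$ and $B$, whose base process is the $(Y,\Phi)$-superprocess. It is a Hunt process if $c$ is bounded, $B1=1$, and assertion $(e)$ of Theorem \ref{thm:expl} holds.
\end{corollary}

Indeed, the total mass of the superprocess is locally bounded in time, so \eqref{eq:loc} holds. In \cite[Corollary 5.1]{BeLu16} the space $F$ is locally compact, $Y$ is Feller, the branching is local, and all coefficients are constant.

Our last result concerns particles which are removed at their lifetime. Here the standardness of $X$ is no longer enough.

\begin{corollary}
Let $\partial=\bo$ and let $c$ be bounded. The branching right process $\hX$ is standard if and only if the following three conditions hold:
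$X$ is standard; $X_{\zeta-}$ exists in $E$ a.s.\ on $[\zeta<\infty]$; and for all stopping times $T_n\nearrow T$ the event $[T_n<T=\zeta<\infty\text{ for all }n]$ is negligible.
\end{corollary}

\begin{proof}
Here $A$ is finite and $\oX$ never equals $\Delta$. The set $E^{(1)}$ is closed in $\hE$ and $\oX_\zeta=\bo\notin E^{(1)}$. So the three conditions restate (S).
\end{proof}

For instance, branching Brownian motion with removal of the particles at the boundary of a bounded Euclidean domain is a Borel right process on $\hE$, but it is not standard.

\section*{Appendix}

\noindent\textbf{(A1) Proof of Proposition \ref{prop:Z}.}
$(i)$ As a map into $[0,\infty]$, $A$ can be discontinuous only at $R:=\inf\{t:A_t=\infty\}$, and only if $R<\zeta$ and $A_R<\infty$. This event is negligible, by \eqref{eq:loc} and the strong Markov property at $R$. Hence $A$ is a.s.\ continuous, $[\rho>t]=[A_t<\mathbf e]$, and $1-e^{-A_t}=\int_0^te^{-A_s}c(X_s)\,ds$. This gives the conditional law of $\rho$. In particular, given $X$, $\rho$ has no finite atom, and $\rho<\zeta$ a.s.\ on $[\rho<\infty]$. So $\tau=\rho\wedge\zeta$.

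Let $f$ be a bounded Borel function on $E^\sharp$, put $f^\dagger(\mu):=f(\mu^\dagger)$, and let $r>0$. The conditional expectation of $f(Z_{t+r})1_{[t<\tau]}$ given $X$ is
\[
G_t:=1_{[t<\zeta]}\Big(e^{-A_{t+r}}f(\iota(X)_{t+r})+\int_t^{t+r}e^{-A_s}(cBf^\dagger)(X_s)\,ds\Big).
\]
Put $p_rf(x):=P^x(G_0)$ for $x\in E$, and $p_rf:=f$ on $\hE^\dagger$. Since $G_t=1_{[t<\zeta]}e^{-A_t}G_0\circ\theta_t$, the optional projection of $G$ is $1_{[t<\zeta]}e^{-A_t}p_rf(X_t)$. If $\Xi$ is bounded and $\cf_t$-measurable on $W_o$, then $\Xi(Z)=\Xi(\iota(X))$ on $[t<\tau]$. Therefore
\[
P^x(\Xi(Z)f(Z_{t+r});t<\tau)=P^x(\Xi(\iota(X))G_t)=P^x(\Xi(Z)p_rf(Z_t);t<\tau).
\]
The equality of the outer terms also holds on $[t\geqslant\tau]$, where $Z$ is constant. So $Z$ is Markov with kernels $(p_t)$.

If $f$ is continuous, then $G$ is bounded and right continuous. By (F3), $p_rf(X_t)$ is a.s.\ right continuous at every $t<\zeta$ with $A_t<\infty$, hence on $[0,\tau)$. Lemma \ref{lem:strong} now applies to $Z$.

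$(ii)$ Assume (S). We have $\pi(Z)=\oX$ on $[0,\tau)$. If $t\leqslant\tau$ is finite and $Z_t\neq\Delta$, then $A_t\leqslant\mathbf e<\infty$ and $\oX_t\ne\Delta$. So $\pi(Z)$ has the required left limits. Let $T_n\nearrow T$ be stopping times on $W_o$. Then the $T_n\circ\iota$ are stopping times of $X$. On the event \eqref{eq:event}, (F1) gives $T_n(Z)=T_n(\iota(X))$, so $T(Z)=T(\iota(X))$. The latter is a function of $X$ alone, so it a.s.\ differs from $\rho$ when it is finite. Thus $T<\rho$ a.s.\ on \eqref{eq:event}. Then $A_T<\infty$ and $\pi(Z)=\oX$ on $[0,T]$, and (S) gives the convergence.

Conversely, let $Z$ be regular, and let $T_n\nearrow T$ be stopping times of $X$. Let $\chi:W_o\to W(E)$ be the adapted map which kills a path at $\tau$. Then $\chi(Z)=X$ on $[0,\rho)$. On $[T(X)<\rho]$ we therefore have $T_n\circ\chi(Z)=T_n(X)$ by (F1), and $\pi(Z)=\oX$ on $[0,T]$. Hence $\oX_{T_n}\to\oX_T$ a.s.\ on $[T<\rho,\ \oX_T\ne\Delta]$. Given $X$, the event $[T<\rho]$ has probability $e^{-A_T}>0$ on $[T<\infty,\ A_T<\infty]$. This proves the second part of (S). The first part follows in the same way with a rational time $q$ in place of $T$, because every $t$ with $A_t<\infty$ precedes a rational $q$ with $A_q<\infty$. \hfill$\square$

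\medskip
\noindent\textbf{(A2) The Markov property of $\hX$.}
Fix $r\geqslant0$ and $\vf\in\Bu$. For $t\geqslant0$ consider finite products $\Xi=\prod_j\widehat{\vf_j}(\hX_{t_j})$ with $\vf_j\in\Bu$ and $t_j\leqslant t$. We prove by induction on $n$, simultaneously for all $x$, $t$ and $\Xi$, that
\[
\hP^{\delta_x}\big(\Xi\,\widehat\vf(\hX_{t+r});D_n(t)\big)=\hP^{\delta_x}\big(\Xi\,\widehat{H_r\vf}(\hX_t);D_n(t)\big).\tag{A2.1}
\]
For $n=0$ both sides vanish. For the inductive step we split $D_{n+1}(t)$ as in \eqref{eq:D}.

On $[t<\tau]$ we have $\Xi=\prod_j\vf_j(Z_{t_j})$. By \eqref{eq:F} and the Markov property of $Z$, this event contributes to the left side
\[
\bP^x(\Xi\,F_r\circ\theta_t;t<\tau)=\bP^x(\Xi\,H_r\vf(Z_t);t<\tau),
\]
which is its contribution to the right side.

On $[\tau\leqslant t,\ O=\Delta]$ both integrands vanish. On $[\tau\leqslant t,\ O\neq\Delta]$ we condition on $Z$. By (D2), each side becomes $\prod_{t_j<\tau}\vf_j(Z_{t_j})$ times a product over the children. The factor of the $i$-th child is the corresponding side of (A2.1) with index $n$, starting point $y_i(O)$, time $t-\tau$, and the times $t_j-\tau$ for $t_j\geqslant\tau$. These factors agree by the induction hypothesis, and (A2.1) follows.

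Both integrands vanish outside $\bigcup_nD_n(t)$, so letting $n\to\infty$ removes $D_n(t)$ from (A2.1). By (D1) the resulting identity holds under every $\hP^\mu$, since both sides factorize. The products $\Xi$ form a multiplicative class which contains $1$ and generates $\sigma(\hX_s:s\leqslant t)$, and the functions $\widehat\vf$ separate the finite measures on $\hE$. By the monotone class theorem, $\hX$ is Markov with kernels $(\widehat{\mathbf H}_t)$. \hfill$\square$

\end{document}
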